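\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{{\rm tr}\,}
\begin{document}

\begin{center}
{\Large\bf An exact condition for the removal of clones\\[2mm]
by the silver channel at the Neutrino Factory}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Simulations indicate that adding $\nu_e\to\nu_\tau$ (``silver'') to $\nu_e\to\nu_\mu$ (``golden'') events removes the $(\theta_{13},\delta)$ clone regions for $\theta_{13}\gtrsim1^\circ$. We solve this problem analytically, for the standard second-order probabilities and any number of bins and baselines. For given Gaussian errors we find in closed form the lowest $\Delta\chi^2$ that a clone can have. Below this level no true value produces a clone region, and above it some true value does. We extend the lower bound to Poisson statistics, to fluctuating data and to fits with free $\theta_{23}$. We show that total golden and silver rates, without energy resolution, remove the intrinsic clone for all $\delta$ and all $\theta_{13}\geq0$ at one finite exposure, and we derive the critical mass of the silver detector. For known $\theta_{13}$ we obtain the sharp threshold of the $(\theta_{23},\delta)$ fit with exact probabilities and an arbitrary matter profile.
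\end{abstract}

\section{Introduction}

Three-family oscillations depend on two squared mass differences, three angles $\theta_{ij}$ and a CP-violating phase $\delta$. We write $s_{ij}=\sin\theta_{ij}$ and $c_{ij}=\cos\theta_{ij}$, with the conventions of \cite{DMM}. At a Neutrino Factory the phase is measured mainly through the golden channel \cite{golden}. Fits to this channel can have false solutions, or ``clones''. One is the intrinsic $(\theta_{13},\delta)$ clone \cite{BC}. Others come from the $\theta_{23}$ octant and from the sign of $\Delta m^2_{atm}$ \cite{eight}.

Donini, Meloni and Migliozzi \cite{DMM} proposed the silver channel as a cure for the intrinsic clone. They simulated an iron detector at 3000 km and an emulsion detector at 732 km, with $\theta_{23}=45^\circ$ and nine true pairs $(\bar\theta_{13},\bar\delta)$. From a scan of the emulsion mass at $(1^\circ,90^\circ)$ they concluded that 4 kton removes the clone regions for $\theta_{13}\geq1^\circ$. A detailed detector study confirmed the effect for $\theta_{13}>1^\circ$ \cite{Autiero}. Later simulations optimized the set-up \cite{HLRW} and addressed the octant \cite{Meloni}. Since $\theta_{13}\simeq8.5^\circ$ has been measured \cite{nufit}, the same question is now also asked of the pair $(\theta_{23},\delta)$.

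The analytic theory locates the clones when two rates are matched exactly by two parameters \cite{DMR,MU}. A combined fit has more rates than parameters. Its clones are local minima of the $\chi^2$, and they matter only if they are low enough. Geometric models have been used to study the distribution of the test statistic for $\delta$ \cite{BCF}. To our knowledge, however, the height of the clones in a combined fit has only been computed numerically, one true value at a time.

In this paper we compute the lowest possible height, over all true values. Each bin defines a point in the plane of $\sin2\theta_{13}\,e^{i\delta}$ and a statistical weight. Let $W$ be the total weight and $S_1\geq S_2$ the principal second moments of these points. We prove that every clone satisfies
\begin{equation*}
\Delta\chi^2\;\geq\;108\,S_2^2/W .
\end{equation*}
The bound is optimal for $S_1\geq3S_2$. For $S_1\leq2S_2$ there are no clones at all, and we also give the exact threshold in between.

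Some of our tools come from other fields. The fit is equivalent to squared-range trilateration, where the lift to a paraboloid and the centring used below are standard \cite{BSL,Larsson}. The eigenvalue restriction on the multiplier of a false minimum is known for quadratic problems on a sphere \cite{Martinez}. Curvature criteria for a unique minimum are known in nonlinear regression \cite{Demidenko}. The shortest normal chords of the parabola and of the ellipse, which are our extremal configurations, are classical.

In Section \ref{sec:circles} we write the rates in geometric form. In Section \ref{sec:floor} we derive the exact threshold, and in Section \ref{sec:stat} we treat Poisson statistics and fluctuations. Section \ref{sec:comb} applies the results to the golden and silver channels, Section \ref{sec:t23} frees $\theta_{23}$, and Section \ref{sec:concl} concludes. The appendices contain three of the derivations.

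\section{Golden and silver equal-number-of-events circles}
\label{sec:circles}

We define
\begin{equation}
z=\sin2\theta_{13}\,e^{i\delta},\quad
r=\frac{\Delta m^2_\odot}{\Delta m^2_{atm}}\sin2\theta_{12},\quad
\phi=\frac{\Delta m^2_{atm}L}{4E},\quad
\eta=\frac{AL}{2},
\end{equation}
with $A=\sqrt2G_Fn_e$, and we set $j(x)=\sin x/x$. The second-order probabilities of \cite{golden,DMM} are perfect squares:\footnote{Ref.~\cite{DMM} keeps a factor $\cos\theta_{13}$ in the interference term. Its effect is beyond second order and we set it to one, as is done in solving for the clones in \cite{DMR,MU}.}
\begin{equation}
\begin{aligned}
P^\pm_{e\mu}&=\phi^2\left|s_{23}\,j(\phi\mp\eta)\,z+c_{23}\,r\,j(\eta)\,e^{\pm i\phi}\right|^2,\\
P^\pm_{e\tau}&=\phi^2\left|c_{23}\,j(\phi\mp\eta)\,z-s_{23}\,r\,j(\eta)\,e^{\pm i\phi}\right|^2 .
\end{aligned}
\label{eq:P}
\end{equation}
The upper sign is for neutrinos. Until Section \ref{sec:t23} all parameters except $z$ are fixed, as in \cite{DMM}. We treat $z$ as a real two-vector and let it range over the whole plane. The restriction $|z|\leq1$ has no effect on allowed regions that stay away from $\theta_{13}=45^\circ$.

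The equiprobability curves are circles, with centres
\begin{equation}
c^\pm_{\rm golden}=-\cot\theta_{23}\,\zeta_\pm,\qquad
c^\pm_{\rm silver}=\tan\theta_{23}\,\zeta_\pm,\qquad
\zeta_\pm=r\,\frac{j(\eta)}{j(\phi\mp\eta)}\,e^{\pm i\phi}.
\label{eq:centres}
\end{equation}
The number of events in a bin is the integral of eq.~(\ref{eq:P}) against a non-negative response function, plus a fixed background. The response includes flux, cross section, efficiency, resolution and $\tau$ decay. Completing the square gives
\begin{equation}
N_i(z)=a_i\,|z-c_i|^2+b_i ,\qquad a_i>0 .
\label{eq:N}
\end{equation}
The centre $c_i$ is an average of the points (\ref{eq:centres}) with non-negative weights. The constant $b_i$ contains their spread and the background, and we assume $b_i>0$. Thus the equal-number-of-events curves of \cite{DMM} are circles too. A reactor measurement of $\sin^22\theta_{13}$, or a bin at the magic baseline $j(\eta)=0$ \cite{magic}, has $c_i=0$.

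If all the centres lie on one line, the true value $\bar z$ and its mirror image in that line give identical rates. No exposure can then separate them. This is the intrinsic clone of a two-rate experiment. From now on we assume that the centres are not collinear.

\section{The lowest $\chi^2$ of a clone}
\label{sec:floor}

We start with given Gaussian errors $\sigma_i$ and data equal to their expectation, $n_i=N_i(\bar z)$:\footnote{Correlated errors with a fixed covariance $V$ are included by replacing each sum $\sum_ix_iy_i/\sigma_i^2$ with $x^TV^{-1}y$.}
\begin{equation}
\chi^2(z)=\sum_i\frac{[N_i(z)-n_i]^2}{\sigma_i^2}.
\label{eq:chi}
\end{equation}
The allowed region at level $k$ is the compact set $\chi^2\leq k$, with $k=9.21$ for the usual 99\% C.L. contour. A {\it clone region} is a connected component of this set that does not contain $\bar z$.

At the lowest point of a clone region the gradient vanishes and the Hessian is non-negative. Otherwise a short descending segment would reach a lower point of the same component. We call any $z\neq\bar z$ with these two properties a {\it clone}.

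We introduce the weights, barycentre and second moments of the centres,
\begin{equation}
w_i=\frac{a_i^2}{\sigma_i^2},\quad W=\sum_iw_i,\quad z_0=\frac1W\sum_iw_ic_i,\quad
S=\sum_iw_i\,e_ie_i^T,
\label{eq:S}
\end{equation}
where $e_i=c_i-z_0$. The $2\times2$ matrix $S$ has eigenvalues $S_1\geq S_2>0$. With $u=z-z_0$ and $\bar u=\bar z-z_0$ we have
\[
N_i(z)-N_i(\bar z)=a_i\left[\,|u|^2-|\bar u|^2-2e_i\cdot(u-\bar u)\right].
\]
Since $\sum_iw_ie_i=0$, the cross term drops out of the $\chi^2$:
\begin{equation}
\chi^2=W\left(|u|^2-|\bar u|^2\right)^2+4\,(u-\bar u)^TS\,(u-\bar u).
\label{eq:normal}
\end{equation}

Let $\lambda=W(|\bar u|^2-|u|^2)/2$. The gradient of eq.~(\ref{eq:normal}) is $8[S(u-\bar u)-\lambda u]$, and its Hessian is
\begin{equation}
8\left(S-\lambda+Wuu^T\right).
\label{eq:hess}
\end{equation}
A stationary point therefore obeys $\bar u=u-\lambda S^{-1}u$. If it differs from the true value, then $u\neq0$ and $\lambda\neq0$. Put $Q_m=u^TS^{-m}u$. Inserting $\bar u$ in the definition of $\lambda$ and in eq.~(\ref{eq:normal}) gives
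\begin{equation}
\lambda\,Q_2=2\left(Q_1+\frac1W\right),\qquad
\chi^2=4\lambda^2\left(Q_1+\frac1W\right).
\label{eq:key}
\end{equation}
Notice that the first relation fixes $\lambda$, and hence $\bar u$, as a rational function of $u$. Each point $z\neq z_0$ is a false stationary point for exactly one true value. We can therefore scan over clones instead of over true values.

Eq.~(\ref{eq:key}) shows that $\lambda>0$. Using $Q_2\leq Q_1/S_2$, it gives $Q_1(\lambda/S_2-2)\geq2/W$. Hence
\begin{equation}
\lambda>2S_2,\qquad \chi^2\geq f(\lambda)\equiv\frac{4\lambda^3}{W(\lambda-2S_2)} .
\label{eq:f}
\end{equation}
The function $f$ decreases from infinity to its minimum at $\lambda=3S_2$. Every false stationary point thus satisfies
\begin{equation}
\chi^2\geq\Phi_0\equiv108\,\frac{S_2^2}{W}.
\label{eq:Phi0}
\end{equation}
At a clone the Hessian (\ref{eq:hess}) is also non-negative. Evaluating it on a vector orthogonal to $u$ gives $\lambda\leq S_1$. We conclude that every clone has $\chi^2\geq\Phi$, where
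\begin{equation}
\Phi=\begin{cases}
\infty\quad\mbox{(no clone exists)}, & S_1\leq2S_2,\\[2mm]
\dfrac{4S_1^3}{W(S_1-2S_2)}, & 2S_2<S_1<3S_2,\\[4mm]
108\,S_2^2/W, & S_1\geq3S_2 .
\end{cases}
\label{eq:Phi}
\end{equation}

This bound cannot be improved. Take any $\lambda$ with $2S_2<\lambda<\min(S_1,3S_2)$, and choose $u$ along the eigenvector of $S_2$, with
\[
|u|^2=\frac{2S_2^2}{W(\lambda-2S_2)},\qquad \bar u=\left(1-\frac{\lambda}{S_2}\right)u .
\]
Then $u$ is stationary and $\chi^2=f(\lambda)$. The Hessian has the positive eigenvalues $8(S_1-\lambda)$ and $8\lambda(3S_2-\lambda)/(\lambda-2S_2)$, so $u$ is a strict local minimum.

Any $k>\Phi$ equals $f(\lambda)$ for one such $\lambda$, and $u$ is then an isolated point of the allowed region. A small circle around it has $\chi^2>k$. If we increase $\lambda$ slightly, the circle stays above $k$ while the minimum drops below $k$. This gives a clone region of non-zero area, which survives small changes of $\bar z$.

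We have obtained our main result. {\it For given errors, if $k<\Phi$ the allowed region is connected for every true value $(\bar\theta_{13},\bar\delta)$. If $k>\Phi$, a clone region appears for a non-empty open set of true values.}

When the $\sigma_i$ are computed from the true rates, as in \cite{DMM}, the lower bounds hold at each $\bar z$ with the weights evaluated there. The converse statement refers to fixed errors.

A second bound is stronger at large $\theta_{13}$. Let $T=\tr S$ and $D=\det S$. The Cayley--Hamilton theorem gives $DQ_2=TQ_1-|u|^2$. Together with eq.~(\ref{eq:key}) this yields $Q_2(\lambda T/2-D)=|u|^2+T/W$. Since $\chi^2=2\lambda^3Q_2$,
\begin{equation}
\chi^2=\frac{4\lambda^3}{\lambda T-2D}\left(|u|^2+\frac TW\right)
\;\geq\;\Phi_1\equiv108\,\frac{D^2}{T^3}\left(|u|^2+\frac TW\right),
\label{eq:Phi1}
\end{equation}
the minimum over $\lambda$ being at $3D/T$. Like eq.~(\ref{eq:Phi0}), this holds at every false stationary point.

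\section{Poisson statistics and fluctuating data}
\label{sec:stat}

Silver samples can contain only a few events, so we need the Poisson form
\begin{equation}
\chi^2_P(z)=2\sum_i\left[N_i(z)-n_i+n_i\ln\frac{n_i}{N_i(z)}\right],\qquad n_i=N_i(\bar z).
\end{equation}
Its gradient is $2\sum_i(N_i-n_i)\nabla N_i/N_i$. This is also the gradient of eq.~(\ref{eq:chi}) when the errors are frozen at $\sigma_i^2=N_i(z)$. A Poisson clone $z$ is therefore a false stationary point of that Gaussian fit. Its Gaussian $\chi^2$ is at least $\Psi(z)=\max(\Phi_0,\Phi_1)$, computed with $w_i=a_i^2/N_i(z)$. These weights do not involve the true value.

To return to $\chi^2_P$, set $x_i=n_i/N_i-1$ and $N_{\min}=\min_iN_i(z)$. Then $\chi^2=\sum_iN_ix_i^2$, so $x_i\leq\sqrt{\chi^2/N_{\min}}$. The standard inequality $(1+x)\ln(1+x)-x\geq x^2/[2(1+x/3)]$, valid for $x\geq-1$, gives
\begin{equation}
\chi^2_P\;\geq\;\frac{\chi^2}{1+\frac13\sqrt{\chi^2/N_{\min}}}\, .
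\label{eq:bern}
\end{equation}
The right-hand side increases with $\chi^2$. Every Poisson clone, whatever the true value, therefore has
\begin{equation}
\chi^2_P\;\geq\;\Phi_P\equiv\inf_z\;\frac{\Psi(z)}{1+\frac13\sqrt{\Psi(z)/N_{\min}(z)}}\, .
\label{eq:PhiP}
\end{equation}

The function under the infimum is continuous and positive. As $|z|\to\infty$ we have $|z|^2w_i\to a_i$ and $N_{\min}\to\infty$, so it tends to
\begin{equation}
\Phi_\infty=108\,\frac{(\det S^{(a)})^2}{(\tr S^{(a)})^3}>0,
\label{eq:Phiinf}
\end{equation}
where $S^{(a)}$ is the matrix (\ref{eq:S}) built with weights $a_i$. Hence $\Phi_P>0$. Moreover, multiplying all $a_i$ and $b_i$ by a common factor multiplies $\Phi_P$ by the same factor. It follows that {\it an exposure more than $k/\Phi_P$ times the reference one removes the clone regions at level $k$ for all $\bar\delta$ and all $\bar\theta_{13}\geq0$ at once.}

Real data fluctuate, and a fluctuation can create a clone region. For Gaussian noise with given errors, we show in App.~\ref{app:fluct} that $\Delta\chi^2=\chi^2-\chi^2_{\min}$ keeps the form (\ref{eq:normal}). The true value is replaced by the best fit, and $S$ is shifted by a multiple of the identity. For $k<\Phi_0$ and every true value we obtain
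\begin{equation}
{\rm Prob}\left(\{\Delta\chi^2\leq k\}\mbox{ is disconnected}\right)\;\leq\;
\frac12\,{\rm erfc}\left(\frac{\sqrt{\Phi_0}-\sqrt k}{\sqrt{54}}\right).
\label{eq:prob}
\end{equation}
The number of bins does not enter this bound.

\section{Golden and silver events in a common fit}
\label{sec:comb}

The role of the two channels can now be read from eq.~(\ref{eq:centres}). At one baseline, $\zeta_+$ and $\zeta_-$ are the values at $\pm\phi$ of a single smooth curve. If $|\phi|\leq\phi_{\max}\ll1$, all golden centres lie within a distance $O(r\phi_{\max}^2)$ of a straight line. Then $\Phi_0=O(Wr^4\phi_{\max}^8)$, however fine the binning. At high energy the golden spectrum is thus a weak remedy against clones. The silver centres lie on the other side of the origin, at a distance of order $r$ from that line.

No spectral information is needed to exploit this. Suppose that all accepted events have $0<|\phi|<\pi/2$ and $0\leq\eta<\pi/2$. For the parameters of \cite{DMM} this holds above 7.1 GeV at 3000 km and above 1.8 GeV at 732 km. All the factors $j$ in eq.~(\ref{eq:centres}) are then positive, and the centres lie in the open quadrants listed in Tab.~\ref{tab:quad}.

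\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
 & golden $\nu$ & golden $\bar\nu$ & silver $\nu$ & silver $\bar\nu$\\ \hline
$\Delta m^2_{atm}>0$ & III & II & I & IV\\
$\Delta m^2_{atm}<0$ & IV & I & II & III\\ \hline
\end{tabular}
\caption{\it Quadrant of the $z$ plane containing the centre of each sample.}
\label{tab:quad}
\end{table}

An open quadrant is convex, so averaging over energy leaves each centre in its quadrant. No straight line meets all four open quadrants. Therefore {\it the four total rates always have $\Phi_P>0$}. This holds for any response functions, any $0<\theta_{23}<\pi/2$ and either known mass ordering, whether or not the detectors share a baseline.

One silver polarity, as used in \cite{DMM}, is enough whenever its centre is off the line through the two golden ones. For $\Delta m^2_{atm}>0$ a sufficient condition is $\arg c^+_{\rm silver}<\arg(-c^+_{\rm golden})$, which a shorter silver baseline favours. The angular gaps between the three centres are then all less than $\pi$, so they form a triangle around the origin.

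We next find the required mass $M$ of the silver detector. Let $(W_g,z_g,S_g)$ be the quantities (\ref{eq:S}) for the golden sample, and $(W_s,z_s,S_s)$ those for the silver sample at unit mass. With statistical errors the silver weights are proportional to $M$. Setting $d=z_s-z_g$, the parallel-axis theorem gives
\begin{equation}
W=W_g+MW_s,\qquad S=S_g+MS_s+\frac{MW_gW_s}{W}\,dd^T .
\label{eq:mass}
\end{equation}
Eqs.~(\ref{eq:Phi}) and (\ref{eq:mass}) reduce the scan over masses to the algebraic condition $\Phi(M)>k$.

For two golden total rates and one silver total rate, $S_g$ has rank one and $S_s=0$. Let $d_\perp$ be the distance of the silver centre from the golden line. At fixed geometry and to leading order in $MW_s/W_g$, we have $S_2=MW_sd_\perp^2\ll S_1$. The critical mass is then
\begin{equation}
M_c=\frac{1}{W_s\,d_\perp^2}\sqrt{\frac{k\,W_g}{108}}\, .
\label{eq:Mc}
\end{equation}
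The relative correction is of order $M_cW_s/W_g$ and vanishes at large golden exposure. If the golden sample is binned, to first order one subtracts the smaller eigenvalue of $S_g$ from the square root.

Three consequences follow.
\begin{itemize}
\item With total rates, the silver mass has to grow as the square root of the golden exposure. More golden events can split one elongated region into two.
\item For $\theta_{23}=45^\circ$ and small $\phi$, the silver centre is twice as far from the golden line as the origin. A unit of silver weight is then worth four units of reactor or magic-baseline weight.
\item A combination with $S_1\leq2S_2$ has no clone at any confidence level, however small its overall exposure.
\end{itemize}

To illustrate the scales we evaluate the bounds in a simple model, which is not a detector forecast. Take two equal golden samples centred at $-r(1\pm i\phi)$ and a silver sample centred at $r$, and neglect the $b_i$. Let $N_g=r^2\sum_{\rm golden}a_i$ and $N_s=r^2a_{\rm silver}$, roughly the counts expected at $\theta_{13}=0$. We choose $\phi=0.4$, $N_g=170$ and $N_s=0.2$ per kton. These are of the size implied by the rates in \cite{Autiero}, for a 40 kton golden detector with 50\% efficiency and a silver efficiency of 25\%.

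The matrix $S^{(a)}$ has eigenvalues $N_g\phi^2$ and $4N_gN_s/(N_g+N_s)$. For $|z|\gg r$, the regime of the measured $\theta_{13}$, eq.~(\ref{eq:Phiinf}) gives $\Phi_\infty\simeq8.5$, $29$ and $85$ for 2, 4 and 8 kton. A few kton then suffice at 99\% C.L. for every $\delta$.

At $z=-r$, that is $\theta_{13}\simeq1^\circ$ and $\delta=180^\circ$, the same model gives $\Phi_0\simeq108N_s^2\phi^2/N_g$. This reaches 9.21 only near 50 kton. Our bounds therefore do not support extending the 4 kton figure of \cite{DMM} to all phases at $\theta_{13}\simeq1^\circ$.

\section{The $\theta_{23}$ ambiguity}
\label{sec:t23}

We now fit $\theta_{13}$, $\delta$ and $\theta_{23}$ together, for a known mass ordering. The false minima then include the octant clones. In the variables $t=c_{23}^2\in(0,1)$, $v=s_{23}c_{23}\,z$ and $x=(v,t)$, eq.~(\ref{eq:P}) gives for the vector ${\bf N}=(N_i/\sigma_i)$
\begin{equation}
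{\bf N}(x)={\bf p}\,\frac{|v|^2}{t}+{\bf q}\,\frac{|v|^2}{1-t}+\Lambda x+{\rm const}.
\label{eq:three}
\end{equation}
Here ${\bf p}$ comes from golden events, ${\bf q}$ comes from silver events, and $\Lambda$ has three columns. We assume that these five vectors are linearly independent. App.~\ref{app:rank} exhibits four golden bins and one silver bin for which this holds.

Let $J$ be the Jacobian of ${\bf N}$ at $x$, $B=({\bf p},{\bf q})$ and $\Delta x=\bar x-x$. Expanding eq.~(\ref{eq:three}) gives exactly
\begin{gather}
{\bf N}(\bar x)-{\bf N}(x)=J\Delta x+B\rho,\nonumber\\
\rho_1=\frac{|\Delta v-v\Delta t/t|^2}{t+\Delta t},\qquad
\rho_2=\frac{|\Delta v+v\Delta t/(1-t)|^2}{1-t-\Delta t}.
\label{eq:rho}
\end{gather}
At a stationary point this difference is orthogonal to the columns of $J$. Therefore
\begin{gather*}
\Delta x=-(J^TJ)^{-1}J^TB\rho,\qquad \chi^2=\rho^TH\rho,\\
H=B^T\left[1-J(J^TJ)^{-1}J^T\right]B .
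\end{gather*}
The independence assumption makes both $J^TJ$ and $H$ positive definite. Since $\Delta x$ is linear in $\rho$, the expression
\[
K(\rho)=\left|\Delta v-\frac{v\Delta t}{t}\right|^2+\left|\Delta v+\frac{v\Delta t}{1-t}\right|^2-(\rho_1-\rho_2)\Delta t
\]
is a quadratic form in $\rho$, with coefficients that depend only on $x$. Eq.~(\ref{eq:rho}) implies $t\rho_1+(1-t)\rho_2=K(\rho)$.

For $\bar x\neq x$ we have $\rho\neq0$. We write $\rho=\kappa\,\omega$, with $\kappa>0$ and $\omega$ on the segment $\omega_{1,2}\geq0$, $t\omega_1+(1-t)\omega_2=1$. Then $\kappa=1/K(\omega)$, and every intrinsic or octant clone satisfies
\begin{equation}
\chi^2\;\geq\;\left[\max_\omega\frac{K(\omega)^2}{\omega^TH\omega}\right]^{-1}.
\label{eq:Phi3}
\end{equation}
The maximum is finite and continuous in $x$, and it is inversely proportional to the exposure. For any compact range of the fitted parameters, one finite exposure therefore lifts all false stationary points in that range above $k$, whatever the true value. The same holds for Poisson statistics, by freezing the errors at $x$ and using eq.~(\ref{eq:bern}). We do not claim that eq.~(\ref{eq:Phi3}) is optimal.

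If instead $\theta_{13}$ is known, we recover a sharp result, and eq.~(\ref{eq:P}) is no longer needed. For any matter profile the exact golden and silver rates are affine functions of the unit vector
\[
m=(\sin2\theta_{23}\cos\delta,\;\sin2\theta_{23}\sin\delta,\;\cos2\theta_{23}).
\]
For given errors, $\chi^2=(m-\bar m)^TF(m-\bar m)$ with a constant matrix $F$. Let its eigenvalues be $F_1\geq F_2\geq F_3>0$. We show in App.~\ref{app:sphere} that there is no clone if $F_2<2F_3$. If $F_2>2F_3$, the infimum of the clone $\chi^2$ over all true values is
\begin{equation}
\Phi_{23}=\frac{\lambda_*^3}{\lambda_*(F_1+F_3)-2F_1F_3},\qquad
\lambda_*=\min\left(F_2,\;\frac{3F_1F_3}{F_1+F_3}\right).
\label{eq:Phi23}
\end{equation}
A clone with component $m_1$ along the eigenvector of $F_1$ also obeys
\begin{equation}
\chi^2\;\geq\;27\,(1-m_1^2)\,\frac{F_2^2F_3^2}{(F_2+F_3)^3}.
\label{eq:band}
\end{equation}
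This is the more useful form when $\cos2\theta_{23}$ is the best measured direction and $\theta_{23}$ is near $45^\circ$.

\section{Conclusions}
\label{sec:concl}

The removal of the intrinsic clone by the silver channel was found by simulation, for $\theta_{13}\gtrsim1^\circ$ \cite{DMM,Autiero}. We have derived the exact condition for it. For given Gaussian errors, clone regions are absent for all true values below the level (\ref{eq:Phi}) and present for some true values above it. This level depends only on the total weight and the second moments of the centres of the equal-number-of-events circles.

For Poisson statistics, four total golden and silver rates remove the intrinsic clone at a finite exposure, uniformly in $\delta$ and down to $\theta_{13}=0$. The critical silver mass follows from eqs.~(\ref{eq:mass}) and (\ref{eq:Mc}), and eq.~(\ref{eq:prob}) bounds the chance that noise creates a clone region. Octant clones obey eq.~(\ref{eq:Phi3}). At known $\theta_{13}$, the sharp threshold (\ref{eq:Phi23}) holds with no approximation in the oscillation probabilities.

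The results with free $\theta_{13}$ rely on the second-order probabilities, and systematic errors enter only through a fixed Gaussian covariance. We have taken the mass ordering as known. No bound uniform in $\theta_{13}$ can exist for wrong-ordering solutions, since eq.~(\ref{eq:P}) gives the same rates for both orderings at $z=0$.

\appendix
\section{Fluctuating data}
\label{app:fluct}

Let the rescaled data be ${\bf n}={\bf N}(\bar z)+\xi$, with $\xi$ a standard Gaussian vector. Let $\hat z$ be a best fit, ${\bf R}={\bf n}-{\bf N}(\hat z)$ its residual, and ${\bf a}=(a_i/\sigma_i)$. By eq.~(\ref{eq:N}), ${\bf N}(z)-{\bf N}(\hat z)$ equals a tangent vector at $\hat z$ plus ${\bf a}|z-\hat z|^2$. The residual is orthogonal to the tangent plane, so
\[
\Delta\chi^2(z)=|{\bf N}(z)-{\bf N}(\hat z)|^2-4\mu\,|z-\hat z|^2,\qquad \mu=\tfrac12\,{\bf R}\cdot{\bf a}.
\]
This is eq.~(\ref{eq:normal}) with $\bar z\to\hat z$ and $S\to S-\mu$.

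It remains to bound $\mu$ from above. Let $C$ be the matrix with rows $a_ie_i^T/\sigma_i$. Then
\[
{\bf N}(z)={\bf N}(z_0)+{\bf a}|u|^2-2Cu,\qquad |{\bf a}|^2=W,\quad C^T{\bf a}=0,\quad C^TC=S .
\]
The predictions thus form a paraboloid, which bounds a convex body in a three-dimensional affine space. Its inward normal is $\nu(u)={\bf a}/W+CS^{-1}u$, with $\nu\cdot{\bf a}=1$ and $|\nu|\geq1/\sqrt W$. The projection of the data onto this space is ${\bf y}={\bf N}(\hat z)+2\mu\,\nu(\hat u)$.

Suppose $\mu>0$. The open ball around ${\bf y}$ of radius $2\mu|\nu(\hat u)|$ contains no point of the paraboloid, because $\hat z$ is a best fit. It lies on the inner side at $\hat z$, so it is contained in the convex body. It therefore lies on the inner side of the tangent plane at the true value.

The signed distance of ${\bf y}$ from that plane is $\xi_0=\xi\cdot\nu(\bar u)/|\nu(\bar u)|$, a single standard Gaussian variable. Hence $\xi_0\geq2\mu/\sqrt W$. For either sign of $\mu$ we conclude that $\mu\leq\frac12\sqrt W\max(\xi_0,0)$.

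If $\xi_0<(\sqrt{\Phi_0}-\sqrt k)/\sqrt{27}$, then $S_2-\mu>0$ and $108(S_2-\mu)^2/W>k$. By eq.~(\ref{eq:Phi0}) the allowed region is connected. The probability of the complementary event is the right-hand side of eq.~(\ref{eq:prob}).

\section{Linear independence of the rates}
\label{app:rank}

Assume the conditions on $\phi$ and $\eta$ of Section \ref{sec:comb}. Take four golden bins that cover disjoint intervals of true energy, using antineutrinos if $\Delta m^2_{atm}>0$ and neutrinos otherwise. Then $y=\pm\phi-\eta$ lies in $(-\pi,0)$. After division by the positive factor $\phi^2j(y)^2$, the four energy functions that build ${\bf p}$ and $\Lambda$ span the same space as
\[
1,\qquad y,\qquad y\cot y,\qquad y^2/\sin^2y .
\]
For $|y|<\pi$ we have
\[
y\cot y=1-\sum_{n\geq1}\beta_ny^{2n},\qquad
\frac{y^2}{\sin^2y}=1+\sum_{n\geq1}(2n-1)\beta_ny^{2n},\qquad \beta_n>0 .
\]
Let $\gamma_1$ and $\gamma_2$ be the coefficients of the last two functions in a linear combination. Its second derivative is
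\[
\sum_{n\geq1}2n(2n-1)\beta_n\left[(2n-1)\gamma_2-\gamma_1\right]y^{2n-2}.
\]
These coefficients change sign at most once. Unless $\gamma_1=\gamma_2=0$, Descartes' rule allows at most one zero in $(-\pi,0)$. By Rolle's theorem the combination has at most three zeros. If $\gamma_1=\gamma_2=0$, a non-trivial combination is linear and has at most one.

A combination with vanishing integral in all four bins would have four zeros. So ${\bf p}$ and the columns of $\Lambda$ are independent on the golden bins. The vector ${\bf q}$ vanishes on these bins and is non-zero on any silver bin, which gives the fifth independent direction.

\section{The exact $(\theta_{23},\delta)$ fit}
\label{app:sphere}

The 2--3 rotation and the phase matrix ${\rm diag}(1,1,e^{\mp i\delta})$ commute with the matter potential, so they factor out of the evolution \cite{YKT}. For any density profile,
\[
P^\pm_{e\mu}=|c_{23}\psi^\pm_2+s_{23}e^{\mp i\delta}\psi^\pm_3|^2,\qquad
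P^\pm_{e\tau}=|s_{23}\psi^\pm_2-c_{23}e^{\mp i\delta}\psi^\pm_3|^2,
\]
with $\psi^\pm_{2,3}$ independent of $\theta_{23}$ and $\delta$. Both probabilities are affine in $m$.

A false stationary point on the sphere obeys $F(m-\bar m)=\lambda m$ with $\lambda\neq0$. Put $Q_l=m^TF^{-l}m$. The condition $|\bar m|=1$ gives $\lambda Q_2=2Q_1$, and $\chi^2=\lambda^2Q_1$. From $Q_2\leq Q_1/F_3$ we get $\lambda\geq2F_3$.

At a clone, $F-\lambda$ is non-negative on the tangent plane. This plane contains a non-zero combination of the second and third eigenvectors, so $\lambda\leq F_2$. No clone exists if $F_2<2F_3$.

The matrix $(F_1F^{-1}-1)(1-F_3F^{-1})$ is non-negative, so $(F_1+F_3)Q_1-F_1F_3Q_2\geq1$. Eliminating $Q_2$ gives
\[
\chi^2\geq\frac{\lambda^3}{\lambda(F_1+F_3)-2F_1F_3}.
\]
The right-hand side decreases up to $\lambda=3F_1F_3/(F_1+F_3)$ and increases afterwards. Hence $\chi^2\geq\Phi_{23}$.

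Conversely, let $2F_3\leq\lambda<\lambda_*$. In the eigenbasis of $F$ choose
\[
m_2=0,\qquad m_1^2:m_3^2=\frac{\lambda-2F_3}{F_3^2}:\frac{2F_1-\lambda}{F_1^2},\qquad \bar m=m-\lambda F^{-1}m .
\]
Then $|\bar m|=1$ and the last inequality is an equality. One eigenvalue of $F-\lambda$ on the tangent plane is $F_2-\lambda>0$. The other is $(F_1-\lambda)m_3^2+(F_3-\lambda)m_1^2$, a positive multiple of
\[
\lambda\left(\frac1{F_3}-\frac1{F_1}\right)\left[3-\lambda\left(\frac1{F_1}+\frac1{F_3}\right)\right]>0 .
\]
So $m$ is a strict local minimum, and its $\chi^2$ tends to $\Phi_{23}$ as $\lambda\to\lambda_*$. This proves eq.~(\ref{eq:Phi23}).

Finally, $(1-F_2F^{-1})(1-F_3F^{-1})$ vanishes on the second and third eigenvectors and is at most one on the first. Hence $(F_2+F_3)Q_1-F_2F_3Q_2\geq1-m_1^2$. Eliminating $Q_2$ and minimizing over $\lambda$ as before gives eq.~(\ref{eq:band}).

\end{document}
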